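\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[Self-similar measures and a maximum principle]{Fourier decay of self-similar measures\\ from a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a self-similar measure on $\R$, not a point mass, with two contraction ratios for which $\log r_i/\log r_j$ is irrational. Li and Sahlsten showed by renewal theory that $\widehat\mu(\xi)\to0$ as $|\xi|\to\infty$, so that the support of $\mu$ is a set of multiplicity. We give a self-contained proof of about a page that uses no renewal theorem, stopping time or random walk. It combines a maximum principle for $t\mapsto|\widehat\mu(e^t)|$ with the monotonicity of a moving average. A second short argument gives their logarithmic rate in the diophantine case, with an explicit exponent.
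\end{abstract}

\maketitle

\section{Introduction and the main result}

Can a trigonometric series $\sum c_ne^{2\pi inx}$, with not all $c_n$ zero, converge to zero everywhere outside a given set $F\subset[0,1]$? (As usual, the endpoints $0$ and $1$ are identified.) If it can, $F$ is a \textit{set of multiplicity}, and otherwise $F$ is a \textit{set of uniqueness}. The question originates with Riemann and Cantor; see \cite{KL} for its history. The standard way to prove multiplicity is through the Fourier transform
$$\widehat\mu(\xi):=\int e^{-2\pi i\xi x}\,d\mu(x).$$
A closed set is of multiplicity if it carries a probability measure $\mu$ with $\widehat\mu(n)\to0$ as $|n|\to\infty$, $n\in\Z$ \cite[Theorem II.4.1]{KL}. Measures whose Fourier transform vanishes at infinity are called \textit{Rajchman measures}.

Let $f_j(x)=r_jx+b_j$, $j\in\cA$, be finitely many maps of $\R$ with $0<r_j<1$, and let $p_j>0$ be weights with sum $1$. By \cite{Hutchinson} there are a unique non-empty compact set $F$ and a unique Borel probability measure $\mu$ with
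$$F=\bigcup_{j\in\cA}f_j(F),\qquad \mu=\sum_{j\in\cA}p_jf_j\mu,$$
and $\mu$ is supported on $F$. They are the \textit{self-similar set} and the \textit{self-similar measure} of the system. For the symmetric Cantor set with ratio $r<1/2$, the Salem--Zygmund theorem says that uniqueness holds exactly when $1/r$ is a Pisot number \cite[Chapter III]{KL}. Li and Sahlsten \cite{LS} found that two incommensurable ratios always force multiplicity, whatever the overlaps of the system.

\begin{theorem}[Li--Sahlsten]\label{thm:multi}
Suppose that $F\subset[0,1]$ has more than one point and that some quotient $\log r_i/\log r_j$ is irrational. Then $F$ is a set of multiplicity.
\end{theorem}

By the criterion above, this is a consequence of their main result.

\begin{theorem}[Li--Sahlsten]\label{thm:main}
Suppose that $F$ has more than one point and that some quotient $\log r_i/\log r_j$ is irrational. Then, for every choice of positive weights, $\widehat\mu(\xi)\to0$ as $|\xi|\to\infty$.
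\end{theorem}

The purpose of this note is to give a simpler proof of Theorem \ref{thm:main}. The original proof, which builds on \cite{Li}, stops the random walk with steps $-\log r_j$ when it passes a given level and applies a renewal theorem to the overshoot. The shortest earlier proof we know is that of Br\'emont \cite[Section 3, Step 1]{Bremont}. It streamlines this scheme and quotes the limit law of the overshoot, a consequence of Blackwell's renewal theorem. The extension to $\R^d$ is due to Rapaport \cite{Rapaport}. Other approaches to Fourier decay in this setting use local limit theorems \cite{ARW} or $L^2$-flattening \cite{BKS}; see also the survey \cite{Sahlsten}.

Our proof quotes no limit theorem for random walks. The function $h(t)=|\widehat\mu(e^t)|$ is bounded by an average of its own translates. Hence, if $h$ nearly attains its upper limit at a large $t$, it also does so at many points to the left of $t$. This says nothing about $h$ between those points, because we have no uniform control of its oscillation. The remedy is to pass to the sliding maximum $\max_{|y-t|\le\eps}h(y)$. It satisfies the same inequality as $h$, and it is large on a whole interval. A monotone moving average carries this information back to any fixed scale, where we can let $\eps\to0$ and apply Wiener's lemma.

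Several of these ingredients are old. The inequality for $h$ underlies the arguments of \cite{LS,Bremont}, and Varj\'u and Yu \cite{VY} use it in the form of a submartingale. For commensurable ratios, Br\'emont \cite[Section 3, Step 2]{Bremont} already combines it with maxima over windows and a maximum principle. The maximum principle along a sequence and the moving average both come from the proof of the discrete renewal theorem by Erd\H{o}s, Feller and Pollard \cite{EFP}. Feller's continuous version \cite[Chapter XI]{Feller} uses smoothing, compactness and the Choquet--Deny lemma. What we add is the observation that, since only an inequality is needed, the sliding maximum can replace all three.

The method also gives rates. A real number $\theta$ is \textit{diophantine} with exponent $l\ge2$ if there is $c>0$ such that
\begin{equation}\label{eq:dioph}
|\theta-p/q|\ge cq^{-l}\qquad\text{for all integers $p$ and $q\ge1$.}
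\end{equation}

\begin{theorem}\label{thm:rate}
Suppose that $F$ has more than one point and that some quotient $\log r_i/\log r_j$ is diophantine with exponent $l$. Then, for every choice of positive weights, there is $\beta>0$ such that
$$|\widehat\mu(\xi)|=O\big((\log|\xi|)^{-\beta}\big),\qquad|\xi|\to\infty.$$
If $0<\alpha<1$ and $\mu(I)=O(|I|^\alpha)$ for all intervals $I$, one can take
$$\beta=\frac{\alpha}{2(l\alpha+2l-2)}.$$
\end{theorem}

The existence of $\beta$ is \cite[Theorem 1.3]{LS}, where it is derived from a quantitative renewal theorem. From the same renewal theorem, Lee \cite{Lee} obtained the smaller exponent $\alpha/(2(1+2\alpha)(8l-7))$.

\medskip
\textbf{Organisation of the paper.} Section \ref{sec:mean} states two inequalities for subharmonic functions. Section \ref{sec:decay} deduces the theorems from them, and Section \ref{sec:proofs} proves them. The complete proof of Theorem \ref{thm:main} consists of Sections \ref{sec:reduction}, \ref{sec:average} and \ref{sec:max}. The remaining subsections are needed only for the rate.

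\section{Mean value inequalities for subharmonic functions on $\R$}\label{sec:mean}

Let $a_j>0$, $j\in\cA$, be given, and assume that $\cA$ contains indices $1$ and $2$ with $a_2/a_1$ irrational. Put $a:=\max_ja_j$ and $\sigma:=\sum_jp_ja_j$. For a continuous function $h:\R\to[0,1]$ and $\eps>0$, define
$$Ph(t):=\sum_{j\in\cA}p_jh(t-a_j),\qquad h_\eps(t):=\max_{|y-t|\le\eps}h(y),$$
$$Wh(t):=\frac1\sigma\sum_{j\in\cA}p_j\int_0^{a_j}h(t-x)\,dx.$$
Thus $Wh(t)$ is a weighted average of $h$ over $[t-a,t]$. We call such an $h$ \textit{subharmonic} if $h\le Ph$.

\begin{prop}\label{prop:mean}
If $h$ is subharmonic, then
$$\limsup_{t\to\infty}h(t)\le Wh(T)\qquad\text{for every }T\in\R.$$
\end{prop}

This inequality is all that Theorem \ref{thm:main} needs from renewal theory, and we will prove it directly.

Irrationality enters in one way only: the positive multiples of $a_2$ are dense in the circle $\R/a_1\Z$. So for each $\eps>0$ there is a least integer $N(\eps)\ge1$ such that every $x\in\R$ satisfies
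\begin{equation}\label{eq:net}
|x-ka_1-ma_2|\le\eps\qquad\text{for some integers $k$ and $0\le m\le N(\eps)$.}
\end{equation}
The quantitative form of Proposition \ref{prop:mean} is expressed through this number.

\begin{prop}\label{prop:meanquant}
There is a constant $C$, depending only on the $a_j$ and $p_j$, such that for every subharmonic $h$, all $0<\eps\le1$ and all $t>T$,
$$h(t)\le Wh_\eps(T)+\frac{CN(\eps)}{\sqrt{t-T}}.$$
\end{prop}

\section{Proof of the Fourier decay}\label{sec:decay}

\subsection{Reduction to a subharmonic function}\label{sec:reduction}

Put $a_j:=-\log r_j$, and label the maps so that $a_2/a_1$ is the quotient in the hypothesis. Since $|\widehat\mu|$ is even, it is enough to study
$$h(t):=|\widehat\mu(e^t)|$$
as $t\to\infty$. Self-similarity gives $\widehat\mu(\xi)=\sum_jp_je^{-2\pi i\xi b_j}\widehat\mu(r_j\xi)$, so $h$ is subharmonic by the triangle inequality.

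\subsection{Decay on average}\label{sec:average}

The next lemma and its proof are standard; see for example \cite[Section 1]{Bremont}.

\begin{lemma}\label{lem:atoms}
If $F$ has more than one point, then $\mu$ has no atoms.
\end{lemma}

\begin{proof}
Otherwise the atoms of largest mass form a finite non-empty set $E$. The identity $\mu(\{x\})=\sum_jp_j\mu(\{f_j^{-1}x\})$ shows that $f_j^{-1}E\subset E$ for all $j$. The only finite orbit of the expanding map $f_j^{-1}$ is its fixed point. So any $x\in E$ is fixed by all the $f_j$, and $F=\{x\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $R=e^T$. The substitution $\xi=e^{T-x}$ gives
$$Wh(T)\le\frac1\sigma\int_{e^{-a}R}^R|\widehat\mu(\xi)|\,\frac{d\xi}{\xi}\le\frac{e^a}{\sigma R}\int_0^R|\widehat\mu(\xi)|\,d\xi.$$
Hence, by Cauchy--Schwarz and Fubini,
\begin{equation}\label{eq:wiener}
\Big(\frac{\sigma Wh(T)}{e^{a}}\Big)^2\le\frac1R\int_0^R|\widehat\mu(\xi)|^2\,d\xi=\iint\frac{\sin(2\pi R(x-y))}{2\pi R(x-y)}\,d\mu(x)\,d\mu(y).
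\end{equation}
The diagonal is $(\mu\times\mu)$-null by Lemma \ref{lem:atoms}, so the right-hand side tends to $0$ as $R\to\infty$ by dominated convergence. (This is Wiener's lemma.) Thus $Wh(T)\to0$ as $T\to\infty$, and Proposition \ref{prop:mean} gives $h(t)\to0$.
\end{proof}

\subsection{The logarithmic rate}

We write $X\ll Y$ if $X\le CY$ with $C$ independent of the variables $t,T,\eps$ and of the scales derived from them. We need two known facts, whose proofs we include. The first is \cite[Proposition 2.2]{FL}.

\begin{lemma}\label{lem:frostman}
If $F$ has more than one point, there is $0<\alpha<1$ such that $\mu(I)\ll|I|^\alpha$ for all intervals $I$.
\end{lemma}

\begin{proof}
Two of the maps, say $f_i$ and $f_j$, have different fixed points. So for some $n$ the sets $f_i^n(F)$ and $f_j^n(F)$ are at a distance $d>0$. Let $\omega(\delta)$ be the supremum of $\mu(I)$ over intervals with $|I|\le\delta$. Iterating the self-similarity gives
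$$\mu(I)=\sum_{w\in\cA^n}p_{w_1}\cdots p_{w_n}\,\mu\big((f_{w_1}\circ\dots\circ f_{w_n})^{-1}I\big).$$
If $|I|<d$, then $I$ misses one of the two sets, and the corresponding term vanishes. Hence $\omega(\delta)\le(1-\eta)\,\omega(\delta/\rho)$ for $\delta<d$, where $\eta:=\min_kp_k^n$ and $\rho:=\min_kr_k^n$. Iteration gives the claim for any $0<\alpha<1$ with $\rho^\alpha\ge1-\eta$.
\end{proof}

\begin{lemma}\label{lem:net}
If $\theta=a_2/a_1$ satisfies \eqref{eq:dioph}, then $N(\eps)\ll\eps^{-(l-1)}$ for $0<\eps\le1$.
\end{lemma}

\begin{proof}
Let $N:=\lceil c^{-1}(2a_1/\eps)^{l-1}\rceil$. Dirichlet's theorem gives coprime integers $p,q$ with $1\le q\le N$ and $|q\theta-p|\le1/N$. By \eqref{eq:dioph}, $q\ge(cN)^{1/(l-1)}\ge2a_1/\eps$. For $0\le m<q$, the number $m\theta$ is within $1/q$ of $mp/q$, and the numbers $mp/q$ run through all multiples of $1/q$ modulo $1$. So every real number is within $2/q\le\eps/a_1$ of some $k+m\theta$ with $k\in\Z$ and $0\le m<q$. Multiplying by $a_1$ shows that $N(\eps)\le N$.
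\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $0<\alpha<1$ satisfy $\mu(I)\ll|I|^\alpha$; such an $\alpha$ exists by Lemma \ref{lem:frostman}. Let $R=e^T\ge1$. The integrand on the right of \eqref{eq:wiener} is at most $\min\{1,(R|x-y|)^{-1}\}$, so
$$Wh(T)^2\ll\int_0^1(\mu\times\mu)\Big\{|x-y|<\frac1{Rv}\Big\}\,dv\ll\int_0^1(Rv)^{-\alpha}\,dv\ll R^{-\alpha}.$$
As $F$ is compact, $\widehat\mu$ is Lipschitz, and therefore $h_\eps-h\ll R\eps$ on $(-\infty,T]$ for $0<\eps\le1$. Taking $\eps:=R^{-1-\alpha/2}$, we obtain $Wh_\eps(T)\ll R^{-\alpha/2}$. Proposition \ref{prop:meanquant} and Lemma \ref{lem:net} now give, for $t>\log R$,
$$h(t)\ll R^{-\alpha/2}+\frac{R^{(l-1)(1+\alpha/2)}}{\sqrt{t-\log R}}.$$
For large $t$ choose $R:=t^{1/(l\alpha+2l-2)}$. Then $\log R\le t/2$ and both terms are $O(t^{-\beta})$. Since $t=\log|\xi|$, this is the claim.
\end{proof}

\section{Proofs of the mean value inequalities}\label{sec:proofs}

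\subsection{Monotonicity and the maximum principle}\label{sec:max}

\begin{lemma}\label{lem:mono}
If $h$ is subharmonic and $\eps>0$, then $Wh_\eps$ is non-increasing.
\end{lemma}

\begin{proof}
If $|y-t|\le\eps$, then $h(y)\le Ph(y)\le Ph_\eps(t)$. Hence $h_\eps\le Ph_\eps$. The function $h_\eps$ is continuous, so $\sigma(Wh_\eps)'=h_\eps-Ph_\eps\le0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Let $M:=\limsup_{t\to\infty}h(t)$, and choose $t_n\to\infty$ with $h(t_n)\to M$. In the inequality
$$h(t_n)\le\sum_{j\in\cA}p_jh(t_n-a_j),$$
each sequence $h(t_n-a_j)$ has upper limit at most $M$, and the weights are positive with sum $1$. So each of these sequences tends to $M$. Repeating the argument, we find that
$$h(t_n-ka_1-ma_2)\to M\qquad\text{for all integers }k,m\ge0.$$

Fix $\eps>0$ and put $L:=N(\eps)a_2+\eps$. For $x\ge L$, the integer $k$ in \eqref{eq:net} is non-negative, and $h_\eps(t_n-x)\ge h(t_n-ka_1-ma_2)$. Thus
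$$\liminf_{n\to\infty}h_\eps(t_n-x)\ge M\qquad\text{for all }x\ge L.$$
By Lemma \ref{lem:mono} and Fatou's lemma,
$$Wh_\eps(T)\ge\liminf_{n\to\infty}Wh_\eps(t_n-L)\ge M.$$
Finally let $\eps\to0$. Since $h_\eps\to h$ uniformly on $[T-a,T]$, we get $Wh(T)\ge M$.
\end{proof}

\subsection{Poisson averaging}

For a rate, we replace the maximum principle by a majorant of $h$ that is almost invariant under translation by each $a_j$. This is in the spirit of the coupling proof of Blackwell's theorem \cite{Lindvall}. The Poisson identity used below is the one behind the Stein--Chen method \cite{Chen}.

\begin{proof}[Proof of Proposition \ref{prop:meanquant}]
Put $s:=(t-T)/(2\sigma)$. Let $K_j$, $j\in\cA$, be independent Poisson random variables with means $sp_j$, and define
$$S:=\sum_{j\in\cA}a_jK_j,\qquad u(y):=\E\,h(y-S).$$
By the multinomial theorem, $u=e^{-s}\sum_{n\ge0}\frac{s^n}{n!}P^nh$. Since $P^nh\ge h$ for every $n$, we have $u\ge h$.

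For every integer $k\ge0$ we have $\P(K_j=k-1)=\frac{k}{sp_j}\P(K_j=k)$. Hence $u(y-a_j)=\E\big[\frac{K_j}{sp_j}h(y-S)\big]$, and since $K_j$ has variance $sp_j$,
\begin{equation}\label{eq:shift}
|u(y)-u(y-a_j)|\le\E\Big|1-\frac{K_j}{sp_j}\Big|\le\frac1{\sqrt{sp_j}}\qquad\text{for all }y\in\R.
\end{equation}

Given $x\in[0,a]$, choose $k$ and $m$ as in \eqref{eq:net}. Then $|k|a_1\le a+1+N(\eps)a_2$, so $|k|+m=O(N(\eps))$. Here and below the implied constants depend only on the $a_j$ and $p_j$. Applying \eqref{eq:shift} $|k|+m$ times gives
\begin{align*}
h(t)\le u(t)&\le u(t-ka_1-ma_2)+O(N(\eps)/\sqrt s)\\
&\le\E\,h_\eps(t-S-x)+O(N(\eps)/\sqrt s).
\end{align*}
Average over $x$ with the weights that define $W$, and use Lemma \ref{lem:mono} and $h_\eps\le1$:
\begin{align*}
h(t)&\le\E\,Wh_\eps(t-S)+O(N(\eps)/\sqrt s)\\
&\le Wh_\eps(T)+\P(S>t-T)+O(N(\eps)/\sqrt s).
\end{align*}
The variable $S$ has mean $\sigma s$ and variance at most $a^2s$, and $t-T=2\sigma s$. Therefore
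$$\P(S>t-T)\le\frac{\E|S-\sigma s|}{\sigma s}\le\frac{a}{\sigma\sqrt s},$$
which completes the proof.
\end{proof}

\end{document}
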